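\documentclass[preprint,prc,aps,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Dt}{\tilde D}

\begin{document}

\title{Elastic $K\pi$ amplitude: exact pole counting for any number of resonances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count exactly the poles of the unitarized chiral model for the $J=0$, $I=1/2$ $K\pi$ amplitude, with physical meson masses, the complete two-meson loop and any number $N$ of explicit scalar resonances. Under explicit inequalities on the parameters, the second sheet has $N+1$ resonance poles with $\Re s>0$ when the couplings are below a critical value, and $N$ otherwise. One of them is the $\kappa$, and all the others lie above the lightest nominal mass. The existence and uniqueness of the $\kappa$ extend to infinite towers and to heavy inelastic continua. The physical sheet has a ghost if and only if the critical value is exceeded. For a standard choice of low-energy parameters, every subcritical spectrum starting above $1.18\;$GeV yields $0.72<\Re\sqrt{s_\kappa}<0.85\;$GeV.
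\end{abstract}

\maketitle

\section{introduction}

The $\kappa$, or $K_0^*(700)$, seen in $D^+\to K^-\pi^+\pi^+$ decays \cite{E791}, is by now well established. Dispersive analyses of $K\pi$ scattering \cite{DM,PR} have located its pole, and ref.~\cite{PR} finds $\sqrt{s_\kappa}=[(648\pm7)-i(280\pm16)]\;$MeV. Analyses of decay data, however, often need compact models with adjustable parameters, and the pole content of such models is hard to control. A recent survey of $K$-matrix fits \cite{HSS} shows that they readily develop poles which the data do not require.

A widely used class of models is obtained by unitarizing a chiral contact term together with $s$-channel resonances \cite{OO}. In these and related schemes, a light pole appears in addition to those inserted by hand \cite{Eef,OO,JOP,M11,WSG,Far}. It is normally found by a numerical search, for one set of parameters at a time.

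The closest analytic study is that of Magalh\~aes and Robilotta \cite{MR}. They considered one resonance, dropped the real part of the loop and the pion mass, and truncated the resulting quartic equation to a quadratic one. They concluded that the $\kappa$ is stable, that the second pole lies above the nominal mass, and that this pole disappears when the coupling $c_d$ reaches $F\sqrt{5/24}$. For the complete amplitude, their evidence was numerical.

Here we prove these statements without any of those approximations, and for any number of resonances. We also show that the critical coupling marks the onset of a ghost, and enclose the $\kappa$ in a region common to all subcritical spectra. The tools are classical. Positivity properties of the inverse amplitude go back to Castillejo, Dalitz and Dyson \cite{CDD}. The argument principle has been applied to both sheets of spin-1 propagators \cite{KNT}, and to the relation between poles and zeros of amplitudes \cite{KH,KT}. What is new, to our knowledge, is a set of inequalities which keeps all poles off two vertical lines of the $s$ plane, uniformly in the heavy spectrum, and so allows the $\kappa$ to be counted on its own.

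\section{$K\pi$ amplitude}

We write the $(J,I)=(0,1/2)$ amplitude as
\begin{equation}
T_{1/2}=16\pi^2\,t\,,\qquad t=\frac{v}{1-v\,g}=-\frac1D\,,\qquad D=g-\frac1v\,,
\label{amp}
\end{equation}
where:

\noindent - the kinematic constants are $\Sigma=M_K^2+M_\pi^2$, $\Delta=M_K^2-M_\pi^2$, $L=\ln(M_K/M_\pi)$, the threshold $s_T=(M_K+M_\pi)^2$ and the pseudothreshold $s_P=(M_K-M_\pi)^2$;

\noindent - $\rho(s)=\sqrt{(1-s_T/s)(1-s_P/s)}$ is the phase space, with $\rho(\infty)=1$;

\noindent - $g$ is the two-meson loop, with a real subtraction constant $g_0$,
\begin{equation}
g(s)=g_0+s\int_{s_T}^\infty\frac{\rho(x)\,dx}{x(x-s)}
=g_0-\int_0^1 dz\,\ln\Big[1-\frac{s}{X(z)}\Big]\,,
\label{loop}
\end{equation}
and $X(z)=M_K^2/z+M_\pi^2/(1-z)\ge s_T$;

\noindent - $v$ is the chiral kernel, with $\Lambda=4\pi F$ and nominal masses $m_1<\dots<m_N$,
\begin{equation}
v(s)=\frac1{\Lambda^2}\Big[\frac{5s}8-\frac\Sigma4-\frac{3\Delta^2}{8s}\Big]
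+\sum_{j=1}^N\frac{(a_js+b_j)^2}{m_j^2-s}\,.
\label{kernel}
\end{equation}

The model of ref.~\cite{MR} has $N=1$ and $\Re g(m_1^2)=0$. Its vertices, in terms of the couplings of ref.~\cite{EGPR}, are
\begin{equation}
a_js+b_j=\frac{\sqrt3}{F\Lambda}\Big[c_{d,j}\,(s-\Sigma)+c_{m,j}\,\frac{4M_K^2+5M_\pi^2}{6}\Big]\,.
\label{vertex}
\end{equation}
The $s$-channel vertex of ref.~\cite{JOP} is instead $\sqrt{3/2}\,[c_d(s-\Sigma)+c_m\Sigma]/(F\Lambda)$, for which the short-distance relation $c_d=c_m$ means $b_j=0$. We leave the real numbers $a_j$ and $b_j$ free, so both forms are covered.

Expanding the resonance terms around $s=0$ gives the identity
\begin{equation}
v=-w+h\,s+s^2\,W\,,\qquad w(s)=\beta+\frac\gamma s\,,\qquad
W(s)=\sum_j\frac{\mu_j}{m_j^2-s}\,,
\label{split}
\end{equation}
with
\begin{equation}
\mu_j=\Big(a_j+\frac{b_j}{m_j^2}\Big)^2,\quad
h=\frac5{8\Lambda^2}+\sum_j(\mu_j-a_j^2)\,,\quad
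\beta=\frac\Sigma{4\Lambda^2}-\sum_j\frac{b_j^2}{m_j^2}\,,\quad
\gamma=\frac{3\Delta^2}{8\Lambda^2}\,.
\end{equation}
We assume $\mu_j>0$, so that no resonance decouples. An equivalent form is
\begin{equation}
v=\alpha\,s-B-\frac\gamma s+\sum_j\frac{\mu_jm_j^4}{m_j^2-s}\,,\qquad
\alpha=h-\sum_j\mu_j\,,\qquad B=\beta+\sum_j\mu_jm_j^2\,.
\label{large}
\end{equation}
With the vertices (\ref{vertex}), $\Lambda^2\alpha=5/8-3\sum_jc_{d,j}^2/F^2$. This generalizes the parameter $A$ of ref.~\cite{MR}.

From now on $\Im s\le0$, and poles are counted with multiplicity. On the second sheet, $g$ and $D$ are replaced by $G=g+2\pi i\rho$ and $\Dt=G-1/v$. Put $s=\Sigma+2M_KM_\pi\cosh\theta$, with $\theta=\tau-i\varphi$, $\tau\ge0$ and $0\le\varphi\le\pi$. The standard closed form of the loop is then\footnote{In eq.~(2) of ref.~\cite{MR}, the term $\Delta L/s$ is printed with the opposite sign, which would give $g$ a pole at $s=0$. We use the sign implied by eq.~(\ref{loop}).}
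\begin{equation}
G=g_0+1+\frac{\Sigma L}\Delta-\frac{\Delta L}s+\rho\,(i\pi-\theta)\,,\qquad
\rho=\frac{2M_KM_\pi\sinh\theta}s\,.
\label{G}
\end{equation}

Our hypotheses are that $h>0$, $\beta>0$ and, for some $\sigma$ with $2\Sigma<\sigma\le m_1^2$,
\begin{align}
&h\sigma\Big[h\sigma-\frac1{\pi\rho(\sigma)}\Big]>w(\sigma)^2\,,\tag{C1}\\
&g_0\ge\frac12\ln\Big(1+\frac{y_0^2}{s_T^2}\Big)-\frac{2\pi\Delta}{y_0}\,,
\qquad y_0=\frac2{\sqrt5\,\pi h}\,,\tag{C2}\\
&v(s_P)<0<v(s_T)\,,\qquad D(s_P)>0\,.\tag{C3}
\end{align}
The first says that the resonances are not too light, and the second bounds the subtraction constant from below. Neither involves $N$ or the $\mu_j$, once $h$ and $\beta$ are given. The third keeps the Adler zero between $s_P$ and $s_T$, with no pole between it and $s_P$. Two further conditions are used only where indicated:
\begin{align}
&v(s_T)\,\big[g(s_T)+4\pi M_KM_\pi/\Delta\big]<1\,,\tag{C4}\\
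&h\,m_1^2\ge0.42\,,\qquad h\,m_1^4\ge0.53\;\mathrm{GeV}^2\,.\tag{C5}
\end{align}

All numbers below, including those in (C5), refer to the values of ref.~\cite{MR}: $M_\pi=0.1396$, $M_K=0.4937$ and $F=0.103$, in GeV units. One has $\gamma=0.011257$, and the bracket in (C4) equals $g_0+5.639$. The contact term is $+0.0823$ at $s_T$ and $-0.0823$ at $s_P$. Hence $v(s_T)>0$ always, and $v(s_P)<0$ implies $D(s_P)>g_0+12$. The right side of (C2) is below $-1/2$ whenever $h\ge0.30$. The conditions are then easily checked in two families.

\noindent - {\em Any $N$, with $b_j=0$, $m_1\ge1.1$ and $g_0\ge-1/2$.} Here $h=0.37307$ and $\beta=0.03928$. At $\sigma=1.21$ one has $h\sigma=0.451$, $1/(\pi\rho)=0.411$ and $w=0.049$. Thus (C1), (C2) and (C5) hold for all couplings. Since $W(s)\le\sum_j\mu_j/(1.21-s)$ for real $s<1.21$, (C3) holds for $\sum_j\mu_j\le15h$, far beyond the critical value $h$. Likewise, (C4) holds if $\sum_j\mu_j\le h$ and $g_0\le0.7$.

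\noindent - {\em The range tabulated in ref.~\cite{MR}:} $m_1=1.2$, $c_m=0.042$ and $0\le c_d/F\le0.5$. Here $g_0=0.014$ and $0.032<\beta<0.040$. The slope $h$ is concave in $c_d$, and its endpoint values give $h\ge0.303$. At $\sigma=1.44$ one has $h\sigma>0.436$, $1/(\pi\rho)=0.392$ and $w<0.048$. Moreover, $v(s_P)<-0.07$ and $v(s_T)<0.12$. All five conditions hold, on both sides of the critical value $c_d/F=0.456$.

\section{poles}

The mechanism is seen most easily in the chiral limit of the $K$-matrix approximation, where $w=0$ and $G=i\pi$. Poles then obey $hs+s^2W=-i/\pi$. For $0<\Re s\le m_1^2$ one has $\Re W\ge0$, and so
\begin{equation}
|hs+s^2W|\ge|s|^2\,\Re(h/s+W)\ge h\,\Re s\,.
\end{equation}
No pole can enter the strip $1/(\pi h)<\Re s\le m_1^2$, whatever the couplings. This gap exists if $m_1^2>128\pi F^2/5=(0.924\;\mathrm{GeV})^2$. In this simplified model the bound is sharp. At equality, with $N=1$ and $\mu_1=h/2$, the pole equation becomes $(s/m_1^2-1+i)^2=0$, and the light and heavy poles merge. Condition (C1) is the counterpart of this bound for the complete amplitude, to which we now turn.

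\medskip
\noindent{\em The loop.} Let $u=1/s$, so that $\Im u\ge0$. Write
\begin{equation}
\Sigma-\Delta^2u=2M_KM_\pi\cosh(\chi-i\omega)\,,\qquad
\Delta\,\rho=2M_KM_\pi\sinh(\chi-i\omega)\,,
\end{equation}
with $\chi\ge0$ and $0\le\omega\le\pi$. Comparing imaginary parts, and then real parts, gives
\begin{equation}
-\Im\rho\ge\Delta\,\Im u\,,\qquad
(\Delta\Re\rho)^2=(\Sigma-\Delta^2\Re u)^2-4M_K^2M_\pi^2\cos^2\omega\,.
\label{rho}
\end{equation}
If $\Re s\ge\sigma$, then $\Re u\le1/\sigma$ and $\cos\omega>0$, whence $\Re\rho\ge\rho(\sigma)$. In the same way, $\Re\rho\ge1$ if $\Re s=0$.

The curve $\tau=L$ is an ellipse with vertices $s=0$ and $s=2\Sigma$, so $\tau\ge L$ in both cases. By eqs.~(\ref{G}) and (\ref{rho}),
\begin{equation}
\Im G=(\pi+\varphi)\Re\rho-\tau\Im\rho-\Delta L\,\Im u\ \ge\ (\pi+\varphi)\Re\rho\,.
\end{equation}
On the imaginary axis $\varphi>\pi/2$, and $\Re g$ is bounded below by means of eq.~(\ref{loop}). We obtain, for $y>0$,
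\begin{align}
&\Im G(s)\ge\pi\rho(\sigma)\qquad(\Re s\ge\sigma)\,,\label{G1}\\
&\Im G(-iy)\ge\frac{3\pi}2\,,\qquad
\Re G(-iy)\ge g_0-\frac12\ln\Big(1+\frac{y^2}{s_T^2}\Big)+\frac{2\pi\Delta}y\,.\label{G2}
\end{align}

\medskip
\noindent{\em The kernel.} The function
\begin{equation}
\frac vs=h-\frac\beta s-\frac\gamma{s^2}+\sum_j\frac{\mu_j\,s}{m_j^2-s}
\end{equation}
has a negative imaginary part for $\Re s\ge0$ and $\Im s<0$, so $v$ has no zeros there. On the positive axis, $v/s$ has a positive derivative between its poles and tends to $\alpha$ at infinity. The positive zeros of $v$ therefore have $v'>0$, and they are:

\noindent - the Adler zero $s_A$, which lies in $(s_P,s_T)$ by (C3);

\noindent - one zero in each of the $N-1$ intervals $(m_j^2,m_{j+1}^2)$;

\noindent - one zero above $m_N^2$ if $\alpha>0$, and none if $\alpha\le0$.

Eq.~(\ref{split}) also gives $v'>0$ throughout $(0,m_1^2)$. Thus $D$ increases on $(0,s_A)$ and on $(s_A,s_T)$.

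Next, $\Im[(\sigma-s)/(m_j^2-s)]\ge0$ for every $j$, because $m_j^2\ge\sigma$. Hence
\begin{equation}
\Im\Big[\frac{(\sigma-s)(v+w)}{s^2}\Big]\ge\frac{h\sigma\,|\Im s|}{|s|^2}\,,
\qquad\text{and so}\qquad
|v+w|\ge h\sigma\,\frac{|\Im s|}{|\sigma-s|}\,.
\label{v1}
\end{equation}
The heavy spectrum has dropped out of this bound. At $s=-iy$ one has $\Im[(\sigma-s)w/s^2]=-\beta/y-\sigma\gamma/y^3<0$, and therefore
\begin{equation}
-\Im[(\sigma+iy)\,v]\ge h\sigma y\,,\qquad \Re v=-\beta-y^2\Re W<0\,.
\label{v2}
\end{equation}

\medskip
\noindent{\em Lines free of poles.} A second-sheet pole requires $vG=1$. We prove the stronger property
\begin{equation}
v\,G\notin[0,1]
\label{free}
\end{equation}
on the half-lines $\Re s=\sigma$ and $\Re s=0$, with $\Im s<0$, and for large $|s|$. Suppose that $vG=\lambda\in[0,1]$.

On $\Re s=\sigma$, eq.~(\ref{G1}) places $v=\lambda/G$ in the disc of centre $-ir$ and radius $r=1/[2\pi\rho(\sigma)]$. Since $\Im w\ge0$ and $|w|\le w(\sigma)$,
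\begin{equation}
|v+w|\le r+|w-ir|\le r+\sqrt{r^2+w(\sigma)^2}<h\sigma\,.
\end{equation}
The last step is (C1), and the result contradicts eq.~(\ref{v1}).

At $s=-iy$, neither $v$ nor $G$ vanishes, so $\lambda>0$. Eqs.~(\ref{G2}) and (\ref{v2}) then give $\Re G<0$ and
\begin{equation}
\frac{3\pi}2\le|G|\le\frac1{|v|}\le\frac1h\sqrt{\frac1{y^2}+\frac1{\sigma^2}}\,.
\end{equation}
Condition (C1) implies $1/\sigma<\pi h$, so this forces $y<y_0$. But then (C2) and eq.~(\ref{G2}) give $\Re G>0$, a contradiction.

For large $|s|$, $|G|$ grows like $\ln|s|$, while $v$ stays away from zero by eq.~(\ref{large}) and $B>0$. Thus $|vG|>1$, and eq.~(\ref{free}) is proved.

Condition (C1) remains true when $\sigma$ increases. The whole strip $\sigma\le\Re s\le m_1^2$ is therefore free of poles. As (C1) is strict, we may take $\sigma<m_1^2$ in the count that follows.

\medskip
\noindent{\em The second sheet.} Wherever $\Im G>0$ and eq.~(\ref{free}) holds, the segment $G-\lambda/v$, $0\le\lambda\le1$, avoids the origin. Continuing $\arg G\in(0,\pi)$ along it defines a continuous determination $\psi(s)$ of the phase of $\Dt$. It exists on the two half-lines and far from the origin. It also exists at real $s>s_T$ with $v\ne0$, where $0<\psi<\pi$. Any winding of $\Dt$ must thus come from the rest of the real axis.

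Consider first the strip $0<\Re s<\sigma$, closed far below the real axis. We follow its boundary clockwise, passing below the real zeros and poles of $\Dt$:

\noindent - near the origin, $\Dt\simeq-2\pi i\Delta/s$. The phase starts at $\psi\simeq0$ on the imaginary axis and reaches $-\pi/2$ on the real one;

\noindent - on $(0,s_P)$, $\Im\Dt=2\pi\rho<0$. Since $\Dt(s_P)=D(s_P)>0$, the phase at $s_P$ is $0$;

\noindent - on $(s_P,s_T)$, $\Dt=D+2\pi|\rho|$ is real, and it is positive up to $s_A$. Its pole at $s_A$ contributes $-\pi$. Each of its $n_v$ zeros, which are virtual states, contributes $+\pi$. The phase just below threshold is $(n_v-1)\pi$;

\noindent - above threshold, $\Dt$ moves into the upper half-plane. Its phase becomes $\psi+(n_v-2)\pi$ if $D(s_T)<0$, and $\psi+(n_v-1)\pi$ if $D(s_T)\ge0$. In the case $D(s_T)=0$, this follows from $\Dt\simeq i\pi\rho$.

The difference between the phase and $\psi$ is constant along the remainder of the contour. Since $D$ increases from $-\infty$ on $(s_A,s_T]$, the number $n_b$ of bound states there is $1$ if $D(s_T)\ge0$, and $0$ otherwise. The function $\Dt$ is analytic inside the strip, so the number $n_c$ of its zeros obeys $-2\pi n_c=(n_v+n_b-2)\pi$, that is,
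\begin{equation}
2n_c+n_v+n_b=2\,.
\label{light}
\end{equation}
There is either exactly one complex pole or a pair of real ones. On $(s_P,s_T)$ one has $|\rho|\le2M_KM_\pi/\Delta$. Under (C4), both $D$ and $\Dt$ are therefore negative on $(s_A,s_T]$, and $n_c=1$. This pole is the $\kappa$.

This part of the proof also applies to
\begin{equation}
W(s)=\int_{m_1^2}^\infty\frac{d\mu(x)}{x-s}\,,
\label{measure}
\end{equation}
for any positive measure with $\int d\mu/x<\infty$. Only the bottom side of the contour needs a new argument. There, eq.~(\ref{v1}) gives $\liminf|v|\ge h\sigma-\beta$, which is positive by (C1). The form (\ref{measure}) includes infinite towers, as well as continua from heavy channels such as $K\eta'$.

Consider now the quadrant $\Re s>\sigma$, for finite $N$. The phase $\psi$ is defined on its whole boundary, except at the zeros of $v$. Just before such a zero, $\Re\Dt\to+\infty$ and $\psi\simeq0$. The indentation lowers the phase by $\pi$, whereas $\psi\simeq\pi$ just after it. Each zero of $v$ thus contributes $-2\pi$ to the clockwise winding. The number of poles in this quadrant is
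\begin{equation}
n_{\rm heavy}=\begin{cases}N\,,&\alpha>0\,,\\ N-1\,,&\alpha\le0\,.\end{cases}
\label{heavy}
\end{equation}

One can follow the pole which is lost. Let $\alpha\to0^+$, with the other parameters tending to finite limits and $B$ staying away from zero, and put $\ell=\ln[B/(\alpha M_KM_\pi)]$. In the disc $|\alpha s-B|\le B/2$, the pole equation reads $\alpha s=B+1/G+O(\alpha)$, with $G$ continued across the real axis. In this disc $G=-\ell+O(1)$ and $\Im G=\pi-\arg s+O(\alpha\ell)$. Rouch\'e's theorem gives exactly one solution. Its real and imaginary parts are
\begin{equation}
\Re s=\frac B\alpha\,\big[1+O(1/\ell)\big]\,,\qquad
\Im s=-\frac\pi{\alpha\,\ell^2}\,\big[1+O(1/\ell)\big]\,.
\label{escape}
\end{equation}
The ratio of width to mass tends slowly to zero. In the $K$-matrix treatment of ref.~\cite{MR}, it tends instead to a nonzero constant.

\medskip
\noindent{\em The physical sheet.} We call a pole of $t$ on this sheet a ghost unless it is real and of the form $R/(s_0-s)$ with $R>0$.

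If $\alpha\ge0$, eqs.~(\ref{loop}) and (\ref{large}) give $\Im g<0$ and $\Im v<0$ for $\Im s<0$. Then $\Im D<0$ there, and $D'>0$ at any real zero. There are no ghosts.

If $\alpha<0$, the rational function $v$ has $N+2$ zeros, of which only $N$ are positive. The other two are either non-real or negative. In the latter case $v'\le0$ at one of them, since $v$ has no pole on the negative axis. At such a zero, $t=0$ and $t'=v'$. Suppose now that there is no ghost. As $t$ decreases like $1/\ln|s|$, Cauchy's theorem and unitarity give
\begin{equation}
t(s)=\sum_k\frac{R_k}{s_k-s}+\int_{s_T}^\infty\frac{\rho(x)\,|t(x)|^2}{x-s}\,dx\,,\qquad R_k>0\,.
\end{equation}
This function has no non-real zeros, and $t'>0$ at its regular points on the negative axis. Both cases are excluded, so a ghost must exist.

Under (C5), all ghosts have $\Re s<0$. Real poles in $[0,s_T)$ have $D'>0$ and are not ghosts, so we need only exclude complex ones. Write $g(-iy)=-P-iQ$, where $Q(y)=\int_0^1dz\,\arctan[y/X(z)]$. If $vg\in[0,1]$ at $s=-iy$, eq.~(\ref{v2}) with $\sigma=m_1^2$ gives $Py-m_1^2Q\ge hm_1^2y\,(P^2+Q^2)$, and hence
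\begin{equation}
hQ^2+\frac Qy\le\frac P{m_1^2}-hP^2\le\frac1{4hm_1^4}\,.
\label{first}
\end{equation}
The function $Q$ increases, $Q/y$ decreases, and eq.~(\ref{G}) gives $Q(2.5)=1.203$. By (C5), the first term on the left alone violates eq.~(\ref{first}) for $y\ge2.5$, and the second does so for $y\le2.5$.

Thus $g-\lambda/v\ne0$ on the negative imaginary axis for all $\lambda\in[0,1]$. The same holds for large $|s|$. It also holds just below the positive axis, where $\Im(g-\lambda/v)<0$: on the cut $\Im g=-\pi\rho$, while near $[0,s_T]$ and near the zeros of $v$ one has $\Im v<0$. Therefore $D$ has as many zeros in the quadrant as $g$, namely none.

\medskip
Under (C1)--(C3), we have established the following picture:

\noindent - the strip $0<\Re s<\sigma$ contains exactly one complex second-sheet pole, the $\kappa$, or else two virtual or bound states. Condition (C4) excludes the second option. This holds for every spectrum of the form (\ref{measure});

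\noindent - there is no second-sheet pole with $\sigma\le\Re s\le m_1^2$;

\noindent - there are exactly $N$ second-sheet poles with $\Re s>m_1^2$ if $\alpha>0$, and $N-1$ if $\alpha\le0$. They all have $\Re\sqrt s>m_1$;

\noindent - as $\alpha\to0^+$, one pole leaves through infinity according to eq.~(\ref{escape});

\noindent - the physical sheet has a ghost if and only if $\alpha<0$. Under (C5), ghosts lie in $\Re s<0$.

\medskip
\noindent{\em Position of the $\kappa$.} We now take $b_j=0$, $\alpha\ge0$, $m_1\ge1.18$ and $g_0=0$, which is close to the subtraction used in ref.~\cite{MR}. The spectrum is otherwise arbitrary. In the variable $u=1/s$,
\begin{equation}
v+w=\frac\alpha u+\sum_j\frac{\mu_j}{u-1/m_j^2}\equiv\frac h{u-\xi(u)}\,.
\end{equation}
Since $\alpha+\sum_j\mu_j=h$, the quantity $1/(u-\xi)$ is an average of $1/(u-x)$ over points $x\in[0,0.72]$. The map $x\mapsto1/(u-x)$ takes a closed disc or half-plane which excludes $u$ onto a convex set. Hence $\xi$ belongs to every such disc or half-plane which contains $[0,0.72]$.

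Let $u=u_*+\delta$, with $u_*=1.21+0.94\,i$ and $|\delta|\le0.42$. The sets $|x-0.36|\le0.36$, $\Im x\le0$ and $|x-0.36-0.43\,i|\le0.561$ all qualify, so that
\begin{equation}
|\xi-0.36|\le0.36\,,\qquad -0.131\le\Im\xi\le0\,.
\label{xi}
\end{equation}
The pole equation becomes
\begin{equation}
\Phi(u)=\xi(u)\,,\qquad \Phi=u-h\,q\,,\qquad q=G/Z\,,\qquad Z=1+wG\,,
\label{Phi}
\end{equation}
where $\Phi$ does not depend on the resonances. Table~\ref{T1} lists the values at $u_*$, marked below by an asterisk. Primes now denote derivatives in $u$, and
\begin{align}
&\theta'=-\frac1{u\rho}\,,\qquad
G'=\frac1u-\Delta L+\frac{\Delta^2u-\Sigma}\rho\,(i\pi-\theta)\,,\qquad
q'=\frac{G'}{Z^2}-\gamma q^2\,,\\
&G''=-\frac{4M_K^2M_\pi^2}{\rho^3}\,(i\pi-\theta)
-\frac1{2u^2}\Big[\frac1{1-s_Tu}+\frac1{1-s_Pu}\Big]\,.
\label{G''}
\end{align}

\begin{table}[h]
\caption{Values at $u_*=1.21+0.94\,i$, in GeV units.}
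\begin{tabular}{|c|c||c|c|}\hline
$\theta$ & $1.9361-1.0273\,i$ & $Z$ & $1.0712+0.1863\,i$\\ \hline
$\rho$ & $0.6851-0.2777\,i$ & $q$ & $2.2791+2.5231\,i$\\ \hline
$G$ & $1.9713+3.1273\,i$ & $q'$ & $0.3499-1.5748\,i$\\ \hline
$G'$ & $0.9516-1.4739\,i$ & $\Phi$ & $0.3597-0.0013\,i$\\ \hline
$w$ & $0.0529+0.0106\,i$ & $\Phi'$ & $0.8694+0.5875\,i$\\ \hline
\end{tabular}
\label{T1}
\end{table}

We must bound the departure of $\Phi$ from linearity. At distance $d\le0.42$ from $u_*$,
\begin{equation}
|u|\ge1.532-d\,,\qquad|1-s_Tu|\ge0.638-0.402\,d\,,\qquad|1-s_Pu|\ge0.856-0.126\,d\,.
\end{equation}
These give $|\theta'|<1.47$ and $|i\pi-\theta|<5.22$. Inserted in eq.~(\ref{G''}), they bound $|G''|$ by a convex function of $d$, which is below $0.83$ at $d=0$ and below $1.80$ at $d=0.42$. The Taylor remainder $E=G-G_*-G'_*\delta$ therefore obeys
\begin{equation}
|E|\le0.42^2\Big(\frac{0.83}3+\frac{1.80}6\Big)<0.102\,,
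\end{equation}
and $|G-G_*|<0.84$. One also has $|w|<0.059$ and $|\gamma G_*\delta|<0.0175$. Then $Z-Z_*=w(G-G_*)+\gamma G_*\delta$ has modulus below $0.068$, and $|Z|>1.019$. The right side of the identity
\begin{equation}
q-q_*-q'_*\delta=-q'_*\delta\,\frac{Z-Z_*}Z+\frac{E-\gamma G_*\delta\,(G-G_*)}{Z\,Z_*}
\end{equation}
is thus smaller than $0.152$ in modulus. It follows that
\begin{equation}
\Phi=0.36+\Phi'_*\,\delta+\epsilon\,,\qquad|\epsilon|<0.06\,.
\end{equation}

On the circle $|\delta|=0.42$ one has $|\Phi'_*\delta|>0.44>|\xi-0.36|+|\epsilon|$. By Rouch\'e's theorem, eq.~(\ref{Phi}) has exactly one solution in the disc. The disc lies within $0<\Re s<m_1^2$, so this solution is the $\kappa$.

At the solution, $\delta=(\xi-0.36-\epsilon)/\Phi'_*$, and $z=\delta/u_*$ obeys $|z|<0.2614$. We expand $\sqrt s=u_*^{-1/2}(1+z)^{-1/2}$, where $u_*^{-1/2}=0.7642-0.2620\,i$. The linear term is $(0.0036+0.2512\,i)(\xi-0.36-\epsilon)$. The rest is at most $0.808\,[(1-|z|)^{-1/2}-1-|z|/2]<0.027$. Collecting the errors,
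\begin{equation}
\big|\sqrt{s_\kappa}-(0.764-0.262\,i)-0.251\,i\,(\xi-0.36)\big|<0.044\,.
\label{kappa}
\end{equation}
Together with eq.~(\ref{xi}), this gives
\begin{equation}
0.72<\Re\sqrt{s_\kappa}<0.85\;\mathrm{GeV}\,,\qquad
0.12<-\Im\sqrt{s_\kappa}<0.40\;\mathrm{GeV}\,.
\label{box}
\end{equation}

Eq.~(\ref{kappa}) explains why the mass of the $\kappa$ is so stable. The heavy spectrum enters through the single quantity $\xi$, which is close to the real axis, and its coefficient is imaginary. Resonances therefore change mainly the width.

Table~\ref{T2} compares eq.~(\ref{box}) with earlier determinations. The dispersive masses \cite{DM,PR} lie below the allowed range. For the low-energy parameters adopted here, no ghost-free set of $s$-channel resonances above $1.18\;$GeV can remove this difference. One has to change those parameters or add other dynamics, such as crossed-channel exchanges.

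\begin{table}[h]
\caption{The $\kappa$ pole, in GeV: central values from earlier work and the range (\ref{box}).}
\begin{tabular}{|c|c|c|c|c|}\hline
year & ref. & approach & $\Re\sqrt s$ & $-\Im\sqrt s$\\ \hline\hline
1999 & \cite{OO} & model & 0.779 & 0.330\\ \hline
2000 & \cite{JOP} & model with crossed channels & 0.708 & 0.305\\ \hline
2006 & \cite{DM} & dispersive & 0.658 & 0.279\\ \hline
2008 & \cite{MR} & model & 0.751 & 0.236\\ \hline
2016 & \cite{WSG} & model & 0.746 & 0.262\\ \hline
2020 & \cite{PR} & dispersive & 0.648 & 0.280\\ \hline
 & this work & model, all subcritical spectra & 0.72--0.85 & 0.12--0.40\\ \hline
\end{tabular}
\label{T2}
\end{table}

\section{summary}

We have counted the poles of the chiral $K\pi$ amplitude (\ref{amp})--(\ref{kernel}) without approximating the loop, the kinematics or the pole equation. Under (C1)--(C4), and with the vertices of ref.~\cite{MR}, the number of second-sheet poles with $\Re s>0$ and $\Im s<0$ is
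\begin{equation}
N+1\quad\text{if}\quad\sum_jc_{d,j}^2<\frac{5F^2}{24}\,,\qquad\qquad
N\quad\text{if}\quad\sum_jc_{d,j}^2\ge\frac{5F^2}{24}\,.
\end{equation}
With the normalization of ref.~\cite{JOP}, the critical value is $5F^2/12$. One pole is always the $\kappa$, and a gap separates it from the others. Exceeding the critical value is equivalent to having a ghost on the physical sheet.

These results concern a class of models without crossed-channel exchanges, and do not replace the dispersive determination of the physical pole. Within that class, a few elementary inequalities certify the pole content of a fit for $\Re s>0$, with no search in the complex plane.

\end{document}
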